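# A short proof of the projection property in types $A$ and $B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Losonczy proved that in types $A$ and $B$, the Kazhdan–Lusztig basis elements indexed by fully commutative elements project onto the canonical basis of the generalized Temperley–Lieb algebra. We derive this from a short induction showing that all the other Kazhdan–Lusztig basis elements project to zero.

## Introduction

The Hecke algebra of a Coxeter group $W$ has a Kazhdan–Lusztig basis $\{C'_w\}$. Its Temperley–Lieb quotient has a canonical basis $\{c_w\}$, indexed by the set $W_c$ of fully commutative elements [**7**]. Green and Losonczy [**8**, Theorem 2.2.1] showed that in types $A$ and $B$, the quotient map $\theta$ sends $C'_w$ to $c_w$ for every $w\in W_c$. This extended a theorem of Fan and Green [**2**, Theorem 3.8.2].

The proof in [**8**] passes through a third basis, the monomial basis, and rests on two inductions bounding the powers of $v+v^{-1}$ in products of its generators. A longer analysis of the same kind gives the stronger statement that $\theta(C'_w)=0$ for $w\notin W_c$ [**9**, Theorem 3.1.1]; for type $A$, see also [**2**, Proposition 3.1.1]. A second approach starts from Shi's result that star operations carry any $w\notin W_c$ to an element with two noncommuting descents (see [**13**] and [**14**, Lemma 2.2]). Green developed its consequences for the canonical basis in [**5**]. He also proved the projection property for all star reducible groups, using the theory of acyclic heaps [**4**].

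In this paper, we prove the stronger statement directly. We remove the last letter of a normal form for $w$, apply the Kazhdan–Lusztig multiplication formula once, and observe that every correction term projects to zero. The argument treats types $A$ and $B$ together. It needs no monomial basis, no degree estimates for products, no cell theory, and no reduction theorem such as Shi's.

The contribution is this induction (Proposition 2.2.1); the statements themselves are known. The normal form is the one used in [**8**], and the use of a pair of noncommuting generators comes from the star operations of Kazhdan and Lusztig [**11**, §4]. Green combines these operations with descent sets in a related way to study $\mu$-coefficients in [**6**, Theorem 3.1]. We cite only general facts about Coxeter groups and the two bases, and we prove every lemma that we use.

## 1. Preliminaries

### 1.1 The Temperley–Lieb quotient and its canonical basis

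Let $W$ be a finite Coxeter group with generating set $S$, length function $\ell$ and Bruhat order $\le$. For $w\in W$, put
$$R(w)=\{s\in S: ws<w\},$$
and let $c(w)$ be the set of generators occurring in a reduced expression for $w$. Recall that $s\in R(w)$ exactly when some reduced expression for $w$ ends in $s$, and that $z\le w$ implies $c(z)\subseteq c(w)$.

Generators $s,t$ are *adjacent* if the order $m$ of $st$ is at least $3$. In that case we call the alternating word $sts\cdots$ with $m$ letters a *long braid*. An element of $W$ is *complex* if one of its reduced expressions contains a long braid as a block of consecutive letters. The remaining elements are *fully commutative*, and they form the set $W_c$.

Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\mathcal A^-=\mathbb Z[v^{-1}]$. Let $\mathcal H$ be the Hecke algebra of $W$ over $\mathcal A$, with parameter $q=v^2$ and standard basis $\{T_w\}$. The elements $\widetilde T_w=v^{-\ell(w)}T_w$ satisfy
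$$
\widetilde T_w\widetilde T_s=
\begin{cases}
\widetilde T_{ws}&\text{if } ws>w,\\
\widetilde T_{ws}+(v-v^{-1})\widetilde T_w&\text{if } ws<w.
\end{cases}
$$
The *bar involution* is the ring automorphism of $\mathcal H$ with $\bar v=v^{-1}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$.

**Definition 1.1.1.** Let $J$ be the two-sided ideal of $\mathcal H$ generated by the sums $\sum_{x\in\langle s,t\rangle}T_x$, for $s,t$ adjacent. Put $TL=\mathcal H/J$, and let $\theta:\mathcal H\to TL$ be the quotient map. Let $\mathcal L$ be the $\mathcal A^-$-span of $\{\theta(\widetilde T_w):w\in W_c\}$.

The next result holds in every type. It defines the *canonical basis* $\{c_w\}$, and so is needed even to state the main theorem.

**Theorem 1.1.2** (Graham; Green–Losonczy).

(i) *The elements $\theta(\widetilde T_w)$ with $w\in W_c$ form an $\mathcal A$-basis of $TL$.*

(ii) *The bar involution preserves $J$, and so descends to $TL$.*

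(iii) *There is a unique $\mathcal A^-$-basis $\{c_w:w\in W_c\}$ of $\mathcal L$ with $\overline{c_w}=c_w$ and $c_w\in\theta(\widetilde T_w)+v^{-1}\mathcal L$ for all $w\in W_c$.*

*Proof.* These are [**3**, Theorem 6.2], [**7**, Lemma 1.4] and [**7**, Theorem 2.3], respectively. $\square$

### 1.2 The Kazhdan–Lusztig basis

The basis element $C'_w$ of [**11**] is the unique bar-invariant element of the form
$$
C'_w=\sum_{x\in W}\widetilde P_{x,w}\widetilde T_x,
$$
where $\widetilde P_{w,w}=1$, where $\widetilde P_{x,w}\in v^{-1}\mathcal A^-$ for $x<w$, and where $\widetilde P_{x,w}=0$ for $x\not\le w$. For example, $C'_s=\widetilde T_s+v^{-1}$ for $s\in S$. We write $\mu(x,w)$ for the coefficient of $v^{-1}$ in $\widetilde P_{x,w}$.

**Theorem 1.2.1** (Kazhdan–Lusztig). *For $u\in W$ and $s\in S$,*
$$
C'_uC'_s=
\begin{cases}
(v+v^{-1})\,C'_u&\text{if } us<u,\\[4pt]
C'_{us}+\displaystyle\sum_{z<u,\ s\in R(z)}\mu(z,u)\,C'_z&\text{if } us>u.
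\end{cases}
$$

*Proof.* See [**11**, §2] or [**12**, §6]. $\square$

We record two standard consequences; the second goes back to [**11**, §2.3].

**Lemma 1.2.2.** *Let $w\in W$.*

(i) *If $R(w)$ contains two adjacent generators, then $\theta(C'_w)=0$.*

(ii) *If $z<w$, $\mu(z,w)\ne0$ and $t\in R(w)\setminus R(z)$, then $w=zt$.*

*Proof.* By Theorem 1.2.1, we have $C'_w\widetilde T_t=vC'_w$ for every $t\in R(w)$.

If $s,t\in R(w)$ are adjacent, it follows that
$$
\Big(\sum_{x\in\langle s,t\rangle}v^{2\ell(x)}\Big)C'_w=C'_w\sum_{x\in\langle s,t\rangle}T_x\in J.
$$
Since $TL$ is free over the domain $\mathcal A$, this proves (i).

For (ii), compare coefficients of $\widetilde T_z$ in $C'_w\widetilde T_t=vC'_w$. This gives $\widetilde P_{zt,w}=v\widetilde P_{z,w}$. Thus $\mu(z,w)$ is the constant term of $\widetilde P_{zt,w}$, which vanishes unless $zt=w$. $\square$

## 2. Types $A$ and $B$

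From now on, $W$ is of type $A$ or $B$. We first prove two lemmas about words, and then the projection property (Theorem 2.2.2).

### 2.1 Reduced expressions

A *braid move* either interchanges two consecutive commuting generators or replaces a long braid $sts\cdots$ by $tst\cdots$. We use Tits' theorem [**1**, Theorem 3.3.1]: any two reduced expressions for the same element are connected by braid moves, and any nonreduced word can be taken by braid moves to one with two equal consecutive letters.

The first lemma extracts what we need from the usual normal form (compare [**8**, Lemma 2.1.1]).

**Lemma 2.1.1.** *Every $w\ne e$ can be written as $w=us$, with $s\in S$ and $u<w$, in such a way that either $s\notin c(u)$, or $R(u)$ contains a generator adjacent to $s$.*

*Proof.* List the generators $\sigma_1,\dots,\sigma_n$ along the Coxeter graph, with $\sigma_1\sigma_2$ of order $4$ in type $B$. Put $W_r=\langle\sigma_1,\dots,\sigma_r\rangle$ and $W_0=\{e\}$, and take $r$ minimal with $w\in W_r$. Consider the word
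$$
\sigma_r\sigma_{r-1}\cdots\sigma_1\quad\text{(type $A$)},\qquad\qquad
\sigma_r\cdots\sigma_2\sigma_1\sigma_2\cdots\sigma_r\quad\text{(type $B$)}.
$$
Its consecutive letters are adjacent, and no braid move applies to it. Hence each initial segment is the only reduced expression for the element $y$ that it represents. In particular $\sigma_iy>y$ for $i<r$. So $y$ is the shortest element of the coset $W_{r-1}y$, and $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in W_{r-1}$ (see [**10**, §1.10]).

Counting the empty segment, we obtain $r+1$ distinct cosets in type $A$ and $2r$ in type $B$. These are all the cosets of $W_{r-1}$ in $W_r$, because $|W_r|$ equals $(r+1)!$ or $2^rr!$, respectively.

Thus $w=xy$, where $x\in W_{r-1}$ and $y$ is a nonempty initial segment. Let $s$ be the last letter of $y$, and put $u=ws$. If $y=\sigma_r$, then $u=x$ and $s\notin c(u)$. Otherwise, the penultimate letter of $y$ lies in $R(u)$ and is adjacent to $s$. $\square$

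The second lemma is a form of the known fact that star operations preserve full commutativity (see [**5**, Lemma 4.6] and [**15**, Proposition 2.3]). As in [**8**, Lemma 2.1.2], the proof follows individual letters through commutations.

**Lemma 2.1.2.** *Suppose that $u\in W_c$, $s\in S$, $us>u$, and $us$ is complex. Then $s\in c(u)$, and every $t\in R(u)$ adjacent to $s$ lies in $R(us)$.*

*Proof.* Append a marked letter $\underline s$ to a reduced expression for $u$. By Tits' theorem, braid moves lead from this word to one containing a long braid. Stop at the first word that contains a long braid $\beta$. All moves made so far are commutations, so no two equal or adjacent letters have passed each other.

Erasing $\underline s$ from the new word leaves a reduced expression for $u$, which contains no long braid. Hence $\underline s$ lies in $\beta$. No letter adjacent to $s$ stands to its right, so $\beta$ ends in $s\,s'\,\underline s$ for some $s'\in S$. In particular, $s\in c(u)$.

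Now let $t\in R(u)$ be adjacent to $s$, and choose the original expression for $u$ to end in a marked letter $\underline t$. This letter separates $\underline s$ from every other occurrence of $s$, both before and after the commutations. It is therefore the letter $s'$ above, and $\beta$ is a long braid in $s$ and $t$.

Every letter to the right of $\beta$ has passed both $\underline t$ and $\underline s$, and so commutes with both. We may thus move $\beta$ to the end of the word. One more braid move gives a reduced expression for $us$ ending in $t$. $\square$

### 2.2 The projection property

**Proposition 2.2.1.** *If $w\in W$ is complex, then $\theta(C'_w)=0$.*

*Proof.* We use induction on $\ell(w)$. By Lemma 1.2.2 (i), we may assume that $R(w)$ does not contain two adjacent generators. Write $w=us$ as in Lemma 2.1.1.

The element $u$ is complex. Otherwise Lemma 2.1.2 would give $s\in c(u)$, so that $R(u)$ would contain some $t$ adjacent to $s$, and the same lemma would put $t$ in $R(w)$ together with $s$. Hence $\theta(C'_u)=0$ by induction, and applying $\theta$ to Theorem 1.2.1 gives
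$$
\theta(C'_w)=-\sum_{z<u,\ s\in R(z)}\mu(z,u)\,\theta(C'_z).
$$

Consider a term with $\mu(z,u)\neq0$. Since $s\in c(z)\subseteq c(u)$, our choice of $s$ provides some $t\in R(u)$ adjacent to $s$.

If $t\in R(z)$, then $\theta(C'_z)=0$ by Lemma 1.2.2 (i).

If $t\notin R(z)$, then $u=zt$ by Lemma 1.2.2 (ii). Suppose that $z\in W_c$. As $zt$ is complex and $s\in R(z)$, Lemma 2.1.2, with the roles of $s$ and $t$ exchanged, gives $s\in R(u)$. This contradicts $us>u$. So $z$ is complex, and $\theta(C'_z)=0$ by induction.

Every term of the sum therefore vanishes. $\square$

The passage from here to the main result is formal, as in [**8**, §1.2].

**Theorem 2.2.2** (Green–Losonczy). *Let $W$ be a Coxeter group of type $A$ or $B$. Then $\theta(C'_w)=c_w$ for all $w\in W_c$. In other words, the Kazhdan–Lusztig basis elements indexed by $W_c$ project onto the canonical basis of $TL$.*

*Proof.* We have $\theta(\widetilde T_w)\in\mathcal L$ for every $w\in W$. For $w\in W_c$ this holds by definition. For complex $w$ it follows by induction on $\ell(w)$, because Proposition 2.2.1 gives
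$$\theta(\widetilde T_w)=-\sum_{x<w}\widetilde P_{x,w}\,\theta(\widetilde T_x).$$

Now let $w\in W_c$. Since $\widetilde P_{x,w}\in v^{-1}\mathcal A^-$ for $x<w$, we obtain $\theta(C'_w)\in\theta(\widetilde T_w)+v^{-1}\mathcal L$. Thus $\theta(C'_w)-c_w$ is a bar-invariant element of $v^{-1}\mathcal L$. Its coefficients in the canonical basis are bar-invariant elements of $v^{-1}\mathcal A^-$, and hence are zero. $\square$

**Remark 2.2.3.** Proposition 2.2.1 and Theorem 2.2.2 together show that $\{C'_w:w\notin W_c\}$ is an $\mathcal A$-basis of $J$. This recovers the main result of [**9**, §3] as well. The type of $W$ was used only in Lemma 2.1.1. Some restriction is necessary, since Proposition 2.2.1 fails in type $D_4$ [**9**, Example 2.2.5].

## References

[**1**] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[**2**] C.K. Fan and R.M. Green, *Monomials and Temperley–Lieb algebras*, J. Algebra **190** (1997), 498–517.

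[**3**] J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.

[**4**] R.M. Green, *Star reducible Coxeter groups*, Glasgow Math. J. **48** (2006), 583–609.

[**5**] R.M. Green, *Generalized Jones traces and Kazhdan–Lusztig bases*, J. Pure Appl. Algebra **211** (2007), 744–772.

[**6**] R.M. Green, *Leading coefficients of Kazhdan–Lusztig polynomials and fully commutative elements*, J. Algebraic Combin. **30** (2009), 165–171.

[**7**] R.M. Green and J. Losonczy, *Canonical bases for Hecke algebra quotients*, Math. Res. Lett. **6** (1999), 213–222.

[**8**] R.M. Green and J. Losonczy, *A projection property for Kazhdan–Lusztig bases*, Internat. Math. Res. Notices (2000), no. 1, 23–34.

[**9**] R.M. Green and J. Losonczy, *Fully commutative Kazhdan–Lusztig cells*, Ann. Inst. Fourier **51** (2001), 1025–1045.

[**10**] J.E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

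[**11**] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. **53** (1979), 165–184.

[**12**] G. Lusztig, *Hecke Algebras with Unequal Parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[**13**] J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups*, Proc. Amer. Math. Soc. **131** (2003), 3371–3378.

[**14**] J.-Y. Shi, *Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups, II*, Proc. Amer. Math. Soc. **133** (2005), 2525–2531.

[**15**] J.R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. **5** (1996), 353–385.
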